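\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\SN}{\mathbb S^N}
\newcommand{\JJ}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}

\title[ ]{The sharp exponent for uniqueness of least energy normalized solutions for nonlinear Schr\"odinger equations on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the ground states with prescribed mass of the nonlinear Schr\"odinger energy on the sphere $\SN$, and on the hemisphere with Neumann conditions, for all masses and all $L^2$-subcritical powers, when $N$ is large. There is an explicit exponent $p_N<2+4/N$ such that ground states are unique at every mass, up to symmetries, if and only if $p\le p_N$. Above $p_N$ uniqueness fails at exactly one mass, where a constant and a non-constant ground state coexist. In every dimension $N\ge2$ we prove non-uniqueness above $p_N$ and uniqueness for $p\le 2+2/(N+2)$. The proofs combine a maximum principle for the reciprocal of the logarithmic derivative of the solution with an expansion in the dimension that is uniform in the frequency.
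\end{abstract}

\section{Introduction}

We study the solutions of least energy to the nonlinear Schr\"odinger (NLS) problem
\begin{equation}\label{eq:nls}
\begin{cases}
-\Delta u+\lambda u=|u|^{p-2}u&\text{on }\SN\\
\|u\|_{L^2(\SN)}^2=\mu\,,
\end{cases}
\end{equation}
where $\SN\subset\mathbb R^{N+1}$ is the unit sphere, $N\ge2$ and $2<p<2+4/N$. The mass $\mu>0$ is given and the frequency $\lambda$ is unknown. In this range of powers the energy
\[
E_p(u):=\frac12\|\nabla u\|_2^2-\frac1p\|u\|_p^p
\]
attains its infimum $\mathcal E(\mu)$ among real functions in $H^1(\SN)$ with mass $\mu$. The minimizers are called \emph{energy ground states}, and they are the least energy solutions of \eqref{eq:nls}. If $\lambda>0$ is fixed instead, one minimizes $J_\lambda(u):=E_p(u)+\frac\lambda2\|u\|_2^2$ on the Nehari manifold $\{u\ne0:J_\lambda'(u)u=0\}$. We denote the minimum by $\JJ(\lambda)$ and call the minimizers \emph{action ground states}. Uniqueness is always understood up to sign and rotations.

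Uniqueness at fixed mass is more delicate than at fixed frequency, because minimizers with the same mass may have different frequencies. It holds on the ball with Dirichlet conditions \cite{NTV}. On metric graphs two frequencies can coexist for at most countably many masses \cite{DST20}. Nevertheless, after the example in \cite{ACT}, Dovetta \cite{D25} proved that they do coexist at some mass on every compact graph, once $p$ is close to the $L^2$-critical power. The same happens on planar polygons with Neumann conditions \cite{DST26}. In the opposite direction, Dovetta and Guo \cite{DG} proved uniqueness at every mass on the interval and on the circle for $p$ close to $2$. They ask whether non-uniqueness is confined to nearly critical powers, and they point out that the situation in higher dimensions is unclear.

The sphere and the hemisphere are the natural higher dimensional versions of the circle and the interval. Set
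\[
\lambda_*:=\frac N{p-2}\,,\qquad \mu_*:=|\SN|\,\lambda_*^{\frac2{p-2}}\,.
\]
Bidaut-V\'eron and V\'eron \cite[Theorem 6.1]{BV} proved that, for $0<\lambda\le\lambda_*$, the only positive solution of the equation in \eqref{eq:nls} is constant. The prescribed mass problem is the case $\theta=2/p$ of a family of interpolation inequalities studied by Bou Dagher and Dolbeault \cite{BD}. Their Theorem 1 shows that constants are energy ground states up to the mass $\mu_*$ if $(p-2)^2\le2\Gamma$, with $\Gamma$ as in \eqref{eq:BE} below. They also exhibit first order phase transitions in that family, and examine the branch of non-constant solutions formally and numerically. These results do not give uniqueness at masses above $\mu_*$.

We address two questions on $\SN$:
\begin{enumerate}
\item[1.] do both uniqueness near $p=2$ and non-uniqueness near $p=2+4/N$ persist in higher dimensions?
\item[2.] At which exponent does the change occur, and how many masses are exceptional beyond it?
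\end{enumerate}
The answers involve the number
\[
p_N:=2+\frac{(N+1)(6-N)+\sqrt{(N+1)(N+2)(N^2+11N+26)}}{3N^2+3N+2}\,.
\]
It satisfies $2<p_N<2+4/N$. For instance, $p_2=(13+\sqrt{39})/5\approx3.85$. The first question has a positive answer in every dimension.

\begin{theorem}\label{thm:all}
Let $N\ge2$.
\begin{itemize}
\item[(i)] Let $2<p\le2+\frac2{N+2}$, or $2<p\le2+\frac2N$ if $N\ge5$. Then the energy ground state is unique for every $\mu>0$, and it is constant if and only if $\mu\le\mu_*$. Moreover, every action ground state is an energy ground state.
\item[(ii)] Let $p_N<p<2+\frac4N$. Then there is $\mu_p\in(0,\mu_*)$ at which both a constant and a non-constant function are energy ground states. Their frequencies are different.
\end{itemize}
\end{theorem}

Our main result settles the second question in high dimensions, for all powers and all masses.

\begin{theorem}\label{thm:main}
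There exists $N_0$ such that the following holds for every $N\ge N_0$.
\begin{itemize}
\item[(i)] If $2<p\le p_N$, all the conclusions of Theorem \ref{thm:all}(i) hold. In particular, the energy ground state is unique at every mass.
\item[(ii)] If $p_N<p<2+\frac4N$, uniqueness fails only at the mass $\mu_p$, where there are exactly two energy ground states. The energy ground state is constant for $\mu<\mu_p$ and non-constant for $\mu>\mu_p$.
\end{itemize}
\end{theorem}

Since $2+4/N-p_N\sim16N^{-4}$ as $N\to\infty$, non-uniqueness is always present but occupies a very thin range of powers. We expect that one can take $N_0=2$. Our proof does not show this, and we have not computed $N_0$. For $N<N_0$, the powers between those in Theorem \ref{thm:all}(i) and $p_N$ remain open.

Theorem \ref{thm:main} also determines the order of the phase transition in \cite{BD} for $\theta=2/p$. For $N\ge N_0$ and $2<p<2+4/N$, with norms taken with respect to the uniform probability measure, the inequality
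\[
\|\nabla u\|_2^2\ge\frac{2N}{p(p-2)}\left(\|u\|_p^p\,\|u\|_2^{2-p}-\|u\|_2^2\right)
\]
holds for all $u\ne0$ if and only if $p\le p_N$. Indeed, it says that the constant of mass $\mu_*$ is an energy ground state.

Energy ground states turn out to be axially symmetric, so they can be rotated to be even with respect to a given equator. Hence the Neumann ground states with mass $\mu$ on a hemisphere are exactly the restrictions of the even ground states with mass $2\mu$ on $\SN$. This gives the following.

\begin{corollary}
Theorems \ref{thm:all}--\ref{thm:main} hold on the hemisphere with Neumann conditions, with $\mu_*$ and $\mu_p$ divided by two.
\end{corollary}

The exponent $p_N$ is where the mass changes direction at the bifurcation point $\lambda_*$. This is a local computation, of the kind carried out formally in \cite{BD}. The difficulty is to show that it governs the whole branch. No first integral is available when $N\ge2$. Moreover, the derivative of the mass is a difference of two terms whose relative gap, for $p$ near $p_N$, is $O(N^{-2})$. We write an equation for $u/u'$ that obeys a maximum principle and gives explicit global bounds. We then recenter the solution by a conformal map, and compute the derivative of the mass with the required precision uniformly in $\lambda$ (Proposition \ref{prop:fine}).

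Section \ref{sec:prel} describes the branch of action ground states. Section \ref{sec:all} proves Theorem \ref{thm:all}, and Section \ref{sec:main} proves Theorem \ref{thm:main}.

\medskip
{\bf Notation.} Points of $\SN$ are denoted by $X$, and $z:=X_{N+1}$. Primes on functions of $z$ are derivatives in $z$. We set
\begin{gather*}
q:=p-2,\quad m:=N+2,\quad c:=1-z^2,\quad \Lambda:=q\lambda-N,\quad B:=2-\frac{(N-2)q}2>0,\\
s_0:=\frac{2-Nq}m,\quad G(t):=(q+2t)(1-t),\quad G_0:=G(s_0)=\frac{2BN(1+q)}{m^2}\,.
\end{gather*}
A dot denotes the derivative with respect to $\Lambda$.

\section{Preliminaries}\label{sec:prel}

We call \emph{increasing solution} a positive non-constant solution of $-\Delta u+\lambda u=u^{p-1}$ that is a non-decreasing function of $z$. By \cite{BV}, it has $\Lambda>0$. It is analytic on $\SN$ and even in the distance from each pole, hence analytic in $z\in[-1,1]$. It solves
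\begin{equation}\label{eq:ode}
cu''-Nzu'=\lambda u-u^{p-1}.
\end{equation}
We write $D:=u^q$.

\begin{lemma}\label{lem:sigma}
An increasing solution satisfies $u'>0$ on $[-1,1]$ and $u''>0$ on $(-1,1)$. The functions $y:=u'/u$, $\sigma:=1/y$ and $s:=\sigma'$ satisfy $-q/2\le s\le1$ and
\begin{equation}\label{eq:S}
c\sigma''+cG(s)y-mz(s-s_0)=\Lambda\sigma\,.
\end{equation}
Moreover, $\sigma$ is concave. In particular,
\begin{equation}\label{eq:tangent}
\sigma+(1-z)s>0,\qquad \sigma-(1+z)s>0,\qquad |s|\,cy\le2\,.
\end{equation}
\end{lemma}

\begin{proof}
The function $v=u'\ge0$ solves
\[
c^{-N/2}(c^{m/2}v')'=cv''-mzv'=(N+\lambda-(p-1)D)v\,.
\]
An interior zero of $v$ would be double, forcing $v\equiv0$. At a zero of order $k\ge1$ at $z=\pm1$, the left side would vanish to order exactly $k-1$, which is impossible. So $v>0$. The factor $N+\lambda-(p-1)D$ is strictly decreasing and $c^{m/2}v'$ vanishes at $\pm1$. Hence $u''>0$ on $(-1,1)$. Since $u''=(1-s)y^2u$, this gives $s\le1$.

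By \eqref{eq:ode},
\begin{equation}\label{eq:D}
D=\lambda-c(1-s)y^2+Nzy\,.
\end{equation}
Inserting this in $\sigma^2(D'-qyD)=0$ gives \eqref{eq:S}. As $m(s_0+q/2)=B$, an equivalent form is
\begin{equation}\label{eq:beta}
\left(c^{m/2}(u')^2(s+q/2)\right)'=c^{N/2}(u')^2(\Lambda\sigma-Bz)\,.
\end{equation}
Suppose that $c^{m/2}(u')^2(s+q/2)$ is negative on a maximal open interval. It vanishes at both ends, so its derivative is negative at some point and positive at a later one. But there $s<0$, so $\Lambda\sigma-Bz$ is decreasing, contradicting \eqref{eq:beta}. Thus $s\ge-q/2$ and $G(s)\ge0$.

For the concavity we use the envelope method of \cite{ALL}. If $\sigma$ is not concave, there are an affine function $h\ge\sigma$ on $[-1,1]$ and points $z_1<z_2$ such that $h=\sigma$ at $z_1,z_2$ and $h>\sigma$ in between. At a maximum point $z_3\in(z_1,z_2)$ of $h-\sigma$ we have $s=h'$ and $\sigma''\ge0$. In particular $G(h')\ge0$. The function
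\[
\Theta:=G(h')\,c/h-mz(h'-s_0)-\Lambda h
\]
is concave, because $(c/h)''=-2h(1)h(-1)/h^3$. By \eqref{eq:S}, $\Theta(z_3)<0$. On the other hand, $\Theta(z_i)=-c\sigma''(z_i)\ge0$ if $|z_i|<1$, and $\Theta(z_i)=m|s(z_i)-h'|\ge0$ if $|z_i|=1$. This is a contradiction. Finally, \eqref{eq:tangent} follows by evaluating the tangent lines of $\sigma$ at $\pm1$.
\end{proof}

The linearization of \eqref{eq:S} is
\[
\LL w:=cw''+(cG'(s)y-mz)w'-(\Lambda+cG(s)y^2)w\,.
\]
At a minimum point of $w\in C^2([-1,1])$ the first two terms are non-negative. This holds also at $z=\pm1$, where they reduce to $\mp mw'$. Hence we have the \emph{maximum principle}: $\LL w\le0$ implies $w\ge0$, and $\LL w<0$ implies $w>0$.

The next proposition is a tool that reduces our theorems to the study of one function of $\lambda$. Part (ii) is the relation between the two notions of ground state found in \cite{DST23}.

\begin{proposition}\label{prop:branch}
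\begin{itemize}
\item[(i)] For every $\lambda>0$ there is a unique action ground state $u_\lambda$. It is the constant $\lambda^{1/q}$ if $\lambda\le\lambda_*$, and the unique increasing solution if $\lambda>\lambda_*$. It depends continuously on $\lambda$, and smoothly for $\lambda\ne\lambda_*$. With $M:=\|u_\lambda\|_2^2$, one has $d\JJ/d\lambda=M/2$.
\item[(ii)] Every energy ground state with mass $\mu$ equals $u_\lambda$, up to sign and rotations, for a global minimum point $\lambda>0$ of $f_\mu(\lambda):=\JJ(\lambda)-\lambda\mu/2$.
\end{itemize}
\end{proposition}

\begin{proof}
{\em Step 1: symmetry.} Action ground states exist by compactness and have constant sign. Let $u$ be a positive one. We use polarization, as in \cite{BWW}. Let $\Pi=\{X\cdot n>0\}$ with $n\ne0$, and let $u^*$ be the reflection of $u$ across $\partial\Pi$. The function equal to $\max(u,u^*)$ in $\Pi$ and to $\min(u,u^*)$ elsewhere is again an action ground state, hence analytic. Therefore $u-u^*$ does not change sign in $\Pi$.

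Rotate so that $\int_{\SN}Xu=\beta e_{N+1}$ with $\beta\ge0$. Then $\int_\Pi(X\cdot n)(u-u^*)=\beta n_{N+1}$, so $u\ge u^*$ in $\Pi$ whenever $n_{N+1}\ge0$. Choosing $n=X-\widetilde X$ gives $u(X)\ge u(\widetilde X)$ if $z(X)\ge z(\widetilde X)$. Thus $u$ is constant or an increasing solution. For $\lambda\le\lambda_*$ it is constant by \cite{BV}. For $\lambda>\lambda_*$ it is not: the Hessian $-\Delta-q\lambda$ at the constant is negative on $\operatorname{span}\{1,z\}$, while action ground states have Morse index one.

\smallskip
{\em Step 2: uniqueness and regularity.} Let $\sigma_1,\sigma_2$ come from two increasing solutions with the same $\lambda$. Subtract the two equations \eqref{eq:S} at a positive maximum of $\sigma_1-\sigma_2$. The right side is positive. The left side is non-positive, both in the interior, where $s_1=s_2$ and $G\ge0$, and at $\pm1$. Hence $\sigma_1=\sigma_2$, and the solutions coincide by \eqref{eq:D}.

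If $\varphi(z)$ solves the linearization of \eqref{eq:ode}, the corresponding variation $-\sigma^2(\varphi/u)'$ of $\sigma$ is annihilated by $\LL$, so it vanishes. Then $\varphi$ is a multiple of $u$, which forces $\varphi=0$. The implicit function theorem among smooth functions of $z$ now shows that $u_\lambda$ is smooth in $\lambda>\lambda_*$, because the condition $u'>0$ on $[-1,1]$ is open.

At $\lambda_*$, the Crandall--Rabinowitz theorem \cite{CR} gives a smooth curve of solutions
\begin{equation}\label{eq:CR}
u=\lambda^{1/q}\left(1+\varepsilon z+O(\varepsilon^2)\right)\quad\text{in }C^3([-1,1]),\qquad\lambda=\lambda(\varepsilon)\,.
\end{equation}
For small $\varepsilon>0$ they are increasing solutions, so they coincide with $u_\lambda$. This proves continuity at $\lambda_*$. Differentiating $J_\lambda(u_\lambda)$ gives $d\JJ/d\lambda=M/2$.

\smallskip
{\em Step 3: proof of (ii).} For $v$ in the Nehari manifold, $J_\lambda(v)\ge J_\lambda(tv)$ for all $t>0$. Choosing $t$ so that $tv$ has mass $\mu$ gives $f_\mu\ge\mathcal E(\mu)$. An energy ground state $u$ has constant sign, so its frequency $\lambda$ is positive. It lies in the Nehari manifold, and $f_\mu(\lambda)\le J_\lambda(u)-\lambda\mu/2=\mathcal E(\mu)$. Hence equality holds.
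\end{proof}

From now on $u=u_\lambda$ with $\Lambda>0$. We denote by $\av{\cdot}$ and $\Cov$ the mean and the covariance for the probability measure proportional to $u^2c^{N/2-1}dz$. We denote by $\av{\cdot}_\nu$ the mean for the one proportional to $(u')^2c^{N/2}dz$. Set
\[
K:=\av{cy^2}=\frac{\|\nabla u\|_2^2}{\|u\|_2^2}\,,\qquad R:=\av D=\lambda+K,\qquad Z:=\av z,\qquad Z_\nu:=\av z_\nu\,,
\]
so that $K\av f_\nu=\av{cy^2f}$. Integration by parts gives
\begin{equation}\label{eq:ibp}
\av{ck'+(2cy-Nz)k}=0\qquad\forall k\in C^1([-1,1])\,.
\end{equation}
Taking $k=1$, and integrating \eqref{eq:beta}, we obtain
\begin{equation}\label{eq:KW}
\av{cy}=\frac{NZ}2\,,\qquad KZ_\nu=\frac{N\Lambda}{2B}\,Z\,.
\end{equation}
The second formula is a form of the Kazdan--Warner identity \cite{KW}. In particular, $Z,Z_\nu\in(0,1)$.

\begin{lemma}\label{lem:mass}
Let $g:=\dot u/u$. Then $g'=\dot y>0$ and
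\begin{equation}\label{eq:Mdot}
\dot K=2\Cov(D,g)\,,\qquad R\,\frac{\dot M}M=\frac2{q^2}-\dot K\,.
\end{equation}
Moreover,
\begin{equation}\label{eq:k0}
\lim_{\Lambda\to0^+}\dot K=k_0:=\frac{(N+2)(N+3)}{2B(N+1)(1+q)}\,,\qquad\text{and}\qquad k_0\le\frac2{q^2}\iff p\le p_N\,.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:S} gives $\LL(-\dot\sigma)=-\sigma<0$, so $\dot y>0$. Differentiating the equation of $u$ and testing with $u$ gives $\av{Dg}=1/q^2$. Hence $\dot R=1/q+2\Cov(D,g)$, which is the first identity in \eqref{eq:Mdot}. The second follows from $\dot M/M=2\av g$.

Along \eqref{eq:CR} we have $y=\varepsilon+O(\varepsilon^2)$ and $K=\frac N{N+1}\varepsilon^2+O(\varepsilon^3)$. Write \eqref{eq:S} as
\[
\left(c^{m/2}(s-s_0)\right)'=c^{N/2}\left(\Lambda\sigma-cG(s)y\right).
\]
Integrating over $[-1,1]$ gives $\Lambda=O(\varepsilon^2)$. Integrating from the nearest endpoint then gives $s=s_0+O(\varepsilon)$. Returning to the integral over $[-1,1]$,
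\begin{equation}\label{eq:Leps}
\Lambda=\frac m{m+1}G_0\,\varepsilon^2+O(\varepsilon^3)\,.
\end{equation}
Both $K$ and $\Lambda$ are smooth in $\varepsilon$, so the limit in \eqref{eq:k0} follows. Finally, $k_0\le2/q^2$ is equivalent to
\[
P(q):=(3N^2+3N+2)q^2+2(N+1)(N-6)q-8(N+1)\le0\,,
\]
and $p_N-2$ is the positive root of $P$. Note that $P(4/N)=32/N^2$. This shows that $p_N<2+4/N$ and that $2+4/N-p_N\sim16N^{-4}$.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

By \eqref{eq:Mdot}, monotonicity of the mass requires an upper bound on $\dot K$. We obtain one from a supersolution for $\LL$. Set
\[
\ell:=\frac\Lambda m\,,\qquad b:=s_0+G'(s_0)=2-q-3s_0\,,\qquad\phi:=\frac{s_0-s}{\ell\sigma}\,.
\]
Then \eqref{eq:S} becomes the system
\begin{equation}\label{eq:phi}
y'=-s_0y^2+\ell y\phi\,,\qquad c\phi'=m(z\phi-1)+c\left(\frac{G_0}\ell y^2-by\phi-\ell\phi^2\right).
\end{equation}
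In particular, $\phi(\pm1)=\pm1$. The next two lemmas assume that
\begin{equation}\label{eq:hyp}
b+ms_0=\frac{4N+2-(N^2+2)q}m\ge0\,.
\end{equation}
This holds if $q\le2/N$, and for all $q\le4/N$ if $N\ge4$.

\begin{lemma}\label{lem:phi}
Assume \eqref{eq:hyp}. Then $\phi\ge-1$. If $s_0\le0$, then also $\phi\le1$.
\end{lemma}

\begin{proof}
Suppose that $\phi<-1$ on $(z_1,z_2)$ and $\phi(z_1)=\phi(z_2)=-1$, with $-1\le z_1<z_2<1$. Set
\[
\Sigma:=\frac{G_0}\ell y^2+by-\ell-\frac m{1-z}\,.
\]
By \eqref{eq:phi}, $\Sigma=\phi'$ at interior points where $\phi=-1$, and $\Sigma(-1)=(1+m/2)\phi'(-1)$. Hence $\Sigma(z_1)\le0\le\Sigma(z_2)$. We reach a contradiction by showing that $\Sigma'<0$ at every zero of $\Sigma$ in $[z_1,z_2]$.

At such a zero put $e:=\ell\sigma$, $T:=m\sigma/(1-z)$ and $\bar s:=s_0+e\le s$. Then $G_0/e+b=e+T$, so that $2G_0/e+b=2T+2e-b>0$. Therefore
\[
m\sigma^2\Sigma'=-ms(2G_0/e+b)-T^2\le-m\bar s(2T+2e-b)-T^2\,.
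\]
The right side is negative if $\bar s\ge0$. It also equals $-(T+m\bar s)^2+m\bar s(b+ms_0+Ne)$, which is negative if $\bar s<0$.

Now let $s_0\le0$ and $k:=s-s_0+\ell\sigma=\ell\sigma(1-\phi)$. Where $s>0$ we have $k>0$. By concavity, the set $\{s\le0\}$ is an interval ending at $1$. On it $k'=\sigma''+\ell s\le0$, and $k(1)=0$. So $k\ge0$.
\end{proof}

\begin{lemma}\label{lem:super}
Assume \eqref{eq:hyp} and set $a:=(1-z)y$. Then $a$ is decreasing and
\begin{equation}\label{eq:super}
\dot K\le\frac{2K}\Lambda\Big(1+\av a-\av{(1-s)a}_\nu\Big),\qquad\av a\le\frac12+\frac{N-2}2\,\frac Z{1+Z}\le\frac N4\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $w_1:=\sigma+(1-z)s>0$, so that $a'=-y^2w_1$. Set $W:=\sigma''+G(s)y$. From \eqref{eq:S} and its derivative in $z$,
\[
\LL\sigma=cy\left(sG'(s)-2G(s)\right)-ms_0z\,,\qquad\LL s=2zW+m(s-s_0)\,.
\]
Since $cW=\Lambda\sigma(1-z\phi)$ and $m(s-s_0)=-\Lambda\sigma\phi$, Lemma \ref{lem:phi} gives
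\[
-\LL w_1=2(1-z)W-m(s-s_0)=\Lambda\sigma\left(1+\frac{(1-z)(1+\phi)}{1+z}\right)\ge\Lambda\sigma\,.
\]
By the maximum principle $-\dot\sigma\le w_1/\Lambda$, that is, $g+a/\Lambda$ is non-increasing. As $D$ is increasing, Chebyshev's inequality yields $\dot K\le-2\Cov(D,a)/\Lambda$.

By \eqref{eq:D} and \eqref{eq:ibp} with $k=ya$, we have $\av{Da}=\lambda\av a+\av{cy^2a}+\av{cya'}$. Therefore
\[
-\Cov(D,a)=K\left(\av a-\av a_\nu+1+\av{sa}_\nu\right),
\]
which proves the first inequality. Integrating by parts in $\int(1-z)uu'c^{N/2-1}dz$ gives
\[
\av a\le\frac12+\frac{N-2}2\left\langle\frac z{1+z}\right\rangle.
\]
The only boundary term occurs for $N=2$, and it is negative. Jensen's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
{\em Part (i).} We bound $K$ by the carr\'e du champ computation of Bakry and \'Emery \cite{BE}, see also \cite{BD}. Multiply \eqref{eq:S} by $cy^3$, take the mean, and subtract \eqref{eq:ibp} with $k=cy^3(s-s_0)$. This gives
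\[
\Lambda K=\left\langle c^2y^4\left(s^2-(q+3s_0)s+q+2s_0\right)\right\rangle.
\]
The minimum of the quadratic polynomial in $s$ is
\begin{equation}\label{eq:BE}
\Gamma:=\frac{(1+q)\left(4N-1-(N-1)^2q\right)}{(N+2)^2}\,,
\end{equation}
which is positive for $q\le2/N$. By Cauchy--Schwarz, $K\le\Lambda/\Gamma$. Since $\av{(1-s)a}_\nu>0$, Lemma \ref{lem:super} gives $\dot K<(N+4)/(2\Gamma)$. By \eqref{eq:Mdot}, $\dot M>0$ as soon as
\[
4\Gamma-(N+4)q^2\ge0\,.
\]
The left side is concave in $q$ and positive at $0$. At $q=2/(N+2)$ the condition reads $2N^2+11N-4\ge(N+2)^2$, which is true. At $q=2/N$ it reads $N\ge5$.

Thus $M$ is strictly increasing on $(0,\infty)$, with $M(\lambda_*)=\mu_*$. By Proposition \ref{prop:branch}(ii), the only possible energy ground state with mass $\mu$ is the one $u_\lambda$ with $M(\lambda)=\mu$. Since ground states exist for every mass, (i) follows.

\smallskip
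{\em Part (ii).} By Lemma \ref{lem:mass}, $M<\mu_*$ in a right neighborhood of $\lambda_*$. Hence $\lambda_*$ does not minimize $f_{\mu_*}$, and the constant with mass $\mu_*$ is not an energy ground state.

Let $u$ be an energy ground state with mass $\mu\le\mu_*$, and set $v=u/\sqrt\mu$. Since $E_p(u)\le0$ and $p<2+4/N$, the Gagliardo--Nirenberg inequality bounds $v$ in $H^1$. This has two consequences. First, the frequency satisfies $\lambda\le\mu^{q/2}\|v\|_p^p\to0$ as $\mu\to0$, so ground states with small mass are constant. Second, ground states whose masses converge to a positive limit converge in $H^1$, along a subsequence, to a ground state.

Let $\mu_p$ be the largest $\mu\le\mu_*$ for which the constant is a ground state. Then $0<\mu_p<\mu_*$, so this constant has frequency less than $\lambda_*$. Ground states with mass $\mu\downarrow\mu_p$ are non-constant and have frequency greater than $\lambda_*$. They converge, along a subsequence, to a second ground state with mass $\mu_p$ and frequency at least $\lambda_*$.
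\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $N$ is large. The letter $C$ and the symbol $O(\cdot)$ refer to constants independent of $N$, $p$ and $\Lambda$. We measure the distance from the $L^2$-critical power by
\[
\kappa:=\frac{NB}4=1+\frac{N(N-2)}8\left(\frac4N-q\right)>1\,,
\]
and we set
\[
\alpha:=4\kappa-3\,,\qquad H:=K-\frac{N\Lambda}{2B}\,.
\]
The theorem follows from two estimates.

\begin{proposition}\label{prop:crude}
There is an absolute constant $\kappa_0\ge2$ such that, if $q\ge2/N$ and $\kappa\ge\kappa_0$, then $\dot K<2/q^2$ for every $\Lambda>0$.
\end{proposition}

\begin{proposition}\label{prop:fine}
If $\kappa\le\kappa_0$ and $N$ is large enough, then
\begin{equation}\label{eq:fine}
\dot H=\frac{\alpha\kappa}{(\Lambda+2\kappa)^2}\left(1+O(N^{-1/2})\right)\qquad\text{uniformly for }\Lambda\in(0,\infty)\,.
\end{equation}
Moreover, $\dot H$ is strictly decreasing on $(0,1/2]$.
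\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\em Part (i).} As in Section \ref{sec:all}, it suffices to show that $\dot K<2/q^2$. This is already known if $q\le2/N$ or $\kappa\ge\kappa_0$. Otherwise Proposition \ref{prop:fine} gives $\dot H(\Lambda)<\dot H(0^+)$ for all $\Lambda>0$: by monotonicity if $\Lambda\le1/2$, and by \eqref{eq:fine} if $\Lambda>1/2$. Hence $\dot K<k_0\le2/q^2$ by \eqref{eq:k0}.

\smallskip
{\em Part (ii).} Now $\kappa=1+O(N^{-2})$, so $\dot H=(\Lambda+2)^{-2}(1+O(N^{-1/2}))$. By \eqref{eq:Mdot} and \eqref{eq:k0},
\[
R\,\frac{\dot M}M=\vartheta-\dot H\,,\qquad\vartheta:=\frac2{q^2}-\frac N{2B}=\frac{(2+q)(4-Nq)}{2Bq^2}\in\left(0,\dot H(0^+)\right).
\]
Let $\overline\Lambda$ be the largest zero of $\vartheta-\dot H$, so that $\dot M>0$ on $(\overline\Lambda,\infty)$. We claim that
\[
I(t):=\int_0^t\Lambda(\vartheta-\dot H)\,d\Lambda<0\qquad\forall t\in(0,\overline\Lambda]\,.
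\]
If $\overline\Lambda\le1/2$, this follows from the monotonicity of $\dot H$. If $\overline\Lambda>1/2$, then $\vartheta-\dot H\le-1/C$ on $(0,1/4]$, while $\vartheta-\dot H\le CN^{-1/2}(\overline\Lambda+2)^{-2}$ on $(0,\overline\Lambda]$. So $I<0$ on $(0,1/4]$ and $I\le-1/C+CN^{-1/2}<0$ on $[1/4,\overline\Lambda]$.

The positive function $M/R$ is decreasing in $\Lambda$, because $\dot R>1/q>\vartheta$ and $\dot H>0$. An integration by parts therefore gives $\int_0^t\Lambda\dot M\,d\Lambda<0$ for $t\in(0,\overline\Lambda]$. Let $\lambda$ be the frequency corresponding to $\Lambda=t$, and let $\mu$ be the mass of $u_\lambda$. Then
\[
f_\mu(\lambda)-f_\mu(\lambda_*)=\frac1{2q}\int_0^t(M-\mu)\,d\Lambda=-\frac1{2q}\int_0^t\Lambda\dot M\,d\Lambda>0\,,
\]
so $u_\lambda$ is not an energy ground state. Thus non-constant ground states have $\Lambda>\overline\Lambda$, where $M$ is strictly increasing. Consequently there is at most one for each mass.

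Finally, let $\lambda_i$ minimize $f_{\mu_i}$ for $i=1,2$. Adding the two minimality inequalities gives $(\lambda_2-\lambda_1)(\mu_2-\mu_1)\ge0$. Comparing with the two ground states at $\mu_p$ from Theorem \ref{thm:all}(ii), we see that ground states are constant for $\mu<\mu_p$ and non-constant for $\mu>\mu_p$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:crude}}

Here $2/N\le q<4/N$, so $s_0\le0$ and $|\phi|\le1$ by Lemma \ref{lem:phi}. Combining \eqref{eq:phi} with \eqref{eq:ibp} for $k=\phi$ gives
\[
\frac{G_0}\ell K=m-\left\langle2z\phi+(q+3s_0)cy\phi-\ell c\phi^2\right\rangle.
\]
The last mean is $O(1)$. Indeed, $q$ and $s_0$ are $O(1/N)$, $\av{cy}\le N/2$, and $\ell c\phi^2\le|s-s_0|cy\le2+|s_0|cy$ by \eqref{eq:tangent}. Hence
\begin{equation}\label{eq:Kcrude}
K\le\frac{N\Lambda}{2B}\left(1+\frac CN\right),\qquad\text{and}\qquad Z_\nu\ge Z-\frac CN\quad\text{by \eqref{eq:KW}}.
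\end{equation}

Next we bound $\av{(1-s)a}_\nu$ from below. Integrating the derivative of $c^{m/2}(u')^2$ gives $mZ_\nu=2\av{(1-s)cy}_\nu\le p\av{cy}_\nu$. Also $m/p\ge N/2$. Since $cy=(1+z)a$ and $a$ is decreasing,
\[
\av a_\nu\ge\frac{\av{cy}_\nu}{1+Z_\nu}\ge\frac N2\,\frac{Z_\nu}{1+Z_\nu}\ge\frac N2\,\frac Z{1+Z}-C\,.
\]
By \eqref{eq:tangent}, $sa\le(1-z)/(1+z)$. This function is decreasing and $u'$ is increasing. So its $\nu$-mean is at most its mean for the weight $c^{N/2}$, which is $(N+2)/N$. Thus the bracket in \eqref{eq:super} is at most $C$. With \eqref{eq:Kcrude}, we obtain $\dot K\le CN/B=CN^2/(4\kappa)$. Since $2/q^2>N^2/8$, the proposition follows.\qed

\subsection{Conformal change of variables}

From now on $\kappa\le\kappa_0$. Then $s_0<0$, and $\xi:=-1/s_0=m/(Nq-2)$ satisfies
\begin{equation}\label{eq:param}
\begin{gathered}
2\xi-N=\alpha+1+O(1/N)\,,\qquad q\xi/2=1+O(1/N)\,,\\
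b\xi-m=O(1)\,,\qquad G_0\xi^2=2\kappa+O(1/N)\,.
\end{gathered}
\end{equation}
The function $cy-\xi z$ is positive for $z\le0$ and negative at $z=1$. At a zero its derivative is $-(2+s\xi)zy-\xi<0$, because $s\xi\ge-q\xi/2>-2$. So it has a unique zero $\zeta\in(0,1)$. This zero is smooth in $\Lambda$, with $\dot\zeta>0$ since $\dot y>0$, and $\zeta\to0$ as $\Lambda\to0$.

We introduce a variable $x\in[-1,1]$, functions $\omega(x),\delta(x)$ and numbers $L,A>0$ by
\begin{equation}\label{eq:change}
\begin{gathered}
d:=1+\zeta x\,,\qquad z=\frac{x+\zeta}d\,,\qquad y=\frac{\zeta\xi d\,\omega}{1-\zeta^2}\,,\qquad\phi=x-\delta\,,\\
\ell=\frac{\zeta^2L}{1-\zeta^2}\,,\qquad AL=G_0\xi^2\,.
\end{gathered}
\end{equation}
Then $\omega(0)=1$, and $|\delta|\le2$ by Lemma \ref{lem:phi}. Set $\rho:=(1-x^2)^{m/2}$ and $\psi:=\zeta(x-\delta)/d$. We use the identities
\[
c\,\partial_z=(1-x^2)\partial_x\,,\qquad c=\frac{(1-\zeta^2)(1-x^2)}{d^2}\,,\qquad z=x+\frac{\zeta(1-x^2)}d=\zeta+\frac{(1-\zeta^2)x}d\,.
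\]
They turn \eqref{eq:phi} into
\begin{equation}\label{eq:sys}
\begin{gathered}
\omega_x=\frac{\zeta\omega}d\,(\omega-1+L\psi)\,,\qquad(\rho\delta)_x=\rho\,(m+1-A+\RR)\,,\\
\RR:=A(1-\omega^2)+(b\xi\omega-m)\psi+L\psi^2\,.
\end{gathered}
\end{equation}
Since $(\log u)_x=\zeta\xi\omega/d$, the measure defining $\av\cdot$ is proportional to
\begin{equation}\label{eq:Phi}
(1-x^2)^{N/2-1}e^{\Phi}\,dx\,,\qquad\Phi(x):=\int_0^x\frac{\zeta(2\xi\omega-N)}d\,.
\end{equation}
By \eqref{eq:KW}, $H=-\Cov(z,cy^2)/Z$. In the new variables,
\begin{equation}\label{eq:H}
H=-\frac{\zeta^2\xi^2\,\Cov\left(x/d,\,(1-x^2)\omega^2\right)}{\zeta+(1-\zeta^2)\av{x/d}}\,,\qquad\Lambda=\frac{mG_0\xi^2}A\,\frac{\zeta^2}{1-\zeta^2}\,.
\end{equation}

We now solve \eqref{eq:sys} for complex $\zeta$, so that Cauchy's estimates will control derivatives in $\zeta$. For $\zeta$ near $1$ the function $d$ degenerates at $x=-1$, and we work on a shorter interval. We consider two cases:
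\begin{itemize}
\item[(a)] $r=1$ and $|\zeta|<3/4$;
\item[(b)] $r=1/2$ and $|\zeta-3/4|<1/2$, with a prescribed value $\delta(-r)=\delta_-$, $|\delta_-|<3$.
\end{itemize}
In both cases $\operatorname{Re}d\ge1/4$ for $x\in[-r,1]$. Let $\HH$ denote the expression for $H$ in \eqref{eq:H}, with the measure \eqref{eq:Phi} restricted to $[-r,1]$ and normalized there.

\begin{lemma}\label{lem:local}
In both cases, for $N$ large, system \eqref{eq:sys} with $\omega(0)=1$ and $AL=G_0\xi^2$ has a unique continuous solution on $[-r,1]$ with $|\delta|\le4$ and $|A-m|\le m/2$. It is holomorphic in the parameters, and
\begin{equation}\label{eq:local}
A=m+O(1)\,,\qquad\omega=1+O(1/N)\,,\qquad\HH=\frac\alpha2\,\zeta^2+O(N^{-1/2})\,.
\end{equation}
In case (a), $A$ and $\HH$ are even in $\zeta$. In case (b), $|\partial_{\delta_-}A|+|\partial_{\delta_-}\HH|\le e^{-N/C}$.
\end{lemma}

\begin{proof}
{\em Step 1: contraction.} Take a continuous $\delta$ with $|\delta|\le4$, and $A$ with $|A-m|\le m/2$. Then $L=O(1/N)$. The first equation in \eqref{eq:sys} is linear in $\chi=1/\omega$:
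\begin{equation}\label{eq:chi}
(\chi-1)_x=\frac\zeta d(\chi-1)-\frac\zeta dL\psi\chi\,,\qquad\chi(0)=1\,.
\end{equation}
By Gronwall's lemma and \eqref{eq:param}, $\omega=1+O(1/N)$ and $\RR=O(1)$. In the same way, for two pairs $(\delta_1,A_1)$ and $(\delta_2,A_2)$,
\begin{equation}\label{eq:lip}
N|\omega_1-\omega_2|(x)+|\RR_1-\RR_2|(x)\le C\Big(\sup|\delta_1-\delta_2|+|A_1-A_2|/m\Big),
\end{equation}
where the supremum is over the segment between $0$ and $x$.

Define a new pair $(\widehat\delta,\widehat A)$ by
\[
\int_{-r}^1\rho\,(m+1-\widehat A+\RR)=-\rho(r)\delta_-\,,\qquad\rho(x)\widehat\delta(x)=-\int_x^1\rho\,(m+1-\widehat A+\RR)\,,
\]
where $\rho(r)\delta_-=0$ in case (a). For $x\le0$ we may equivalently integrate from $-r$. We have $\int_{-r}^1\rho\ge N^{-1/2}/C$. Also $\rho(x+t)\le\rho(x)\rho(t)$ for $x,t\ge0$ with $x+t\le1$, which gives
\begin{equation}\label{eq:mills}
\int_{|x|}^1\rho^{1-j}\le CN^{-1/2}\rho(x)^{1-j}\,,\qquad j\in\{0,1/2\}\,.
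\end{equation}
It follows that $\widehat A=m+O(1)$ and
\begin{equation}\label{eq:deltabound}
|\widehat\delta(x)|\le CN^{-1/2}+3\,\frac{\rho(r)}{\rho(x)}\,\mathbf 1_{\{x<0\}}\le4\,,
\end{equation}
where the second term is absent in case (a).

By \eqref{eq:lip}, \eqref{eq:mills} and the monotonicity of $\rho$ in $|x|$, the map $(\delta,A)\mapsto(\widehat\delta,\widehat A)$ has Lipschitz constant $CN^{-1/2}$ for both norms
\[
\|(\delta,A)\|_j:=\sup\rho^j|\delta|+|A|/m\,,\qquad j\in\{0,1/2\}\,.
\]
The norm with $j=0$ gives a unique fixed point. It is holomorphic in the parameters, as a uniform limit of iterates. In case (a), uniqueness and the symmetry $(x,\zeta,\delta)\mapsto(-x,-\zeta,-\delta)$ show that $A$ and $\HH$ are even in $\zeta$, and that $\av{x/d}$ is odd.

In case (b), the map has Lipschitz constant $C\rho(1/2)^{1/2}$ with respect to $\delta_-$ in the norm with $j=1/2$. Hence so does the fixed point, and $|\partial_{\delta_-}A|\le e^{-N/C}$. By \eqref{eq:lip}, the derivatives of $\omega$ and $\Phi$ in $\delta_-$ are bounded by $e^{-N/C}\rho^{-1/2}$. The function $\rho^{-1/2}(1-x^2)^{N/2-1}$ is bounded by $1$. So all the integrals defining $\HH$ have exponentially small derivatives in $\delta_-$. The denominators in $\HH$ are at least $N^{-C}$ in modulus, by Step 2 below. This gives the bound on $\partial_{\delta_-}\HH$.

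\smallskip
{\em Step 2: expansion of $\HH$.} Put $t:=|x|+N^{-1/2}$. By \eqref{eq:deltabound}, $\delta=O(t)$, and so $\psi=O(t)$. Then \eqref{eq:chi} gives $\omega=1+O(t^2/N)$. By \eqref{eq:param} and \eqref{eq:Phi},
\[
e^\Phi=1+(\alpha+1)\zeta x+O(t^2)\,,\qquad e^\Phi/d=1+\alpha\zeta x+O(t^2)\,.
\]
Consider the normalized weight $(1-x^2)^{N/2-1}$ on $[-r,1]$. Its odd moments are exponentially small. The means of $x^2$, $x^4$ and $t^k$ are $N^{-1}+O(N^{-2})$, $3N^{-2}+O(N^{-3})$ and $O(N^{-k/2})$. Hence $e^\Phi$ has mean $1+O(1/N)$, and on $[-r,1]$
\[
\av{x/d}=\frac{\alpha\zeta}N+O(N^{-3/2})\,,\qquad\av{x^2}=\frac1N+O(N^{-2})\,,\qquad\av{x^3/d}=\frac{3\alpha\zeta}{N^2}+O(N^{-5/2})\,.
\]
The term $\omega^2-1$ contributes $O(N^{-5/2})$ to the covariance in \eqref{eq:H}. Therefore
\[
\Cov\left(x/d,\,(1-x^2)\omega^2\right)=-\frac{2\alpha\zeta}{N^2}+O(N^{-5/2})\,.
\]
The denominator in \eqref{eq:H} is $\zeta(1+O(1/N))$. In case (b) this holds because $|\zeta|>1/4$. In case (a) it follows from the Schwarz lemma, since $\av{x/d}$ is odd in $\zeta$. As $\xi^2=N^2/4+O(N)$, we obtain \eqref{eq:local}.
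\end{proof}

The functions coming from $u_\lambda$ are those of Lemma \ref{lem:local}, in case (a) if $\zeta\le1/2$, and in case (b) with $\delta_-=\delta(-1/2)$ if $\zeta\ge1/2$. To see this, we only have to check that $|A-m|\le m/2$. As $\Lambda\to0$ we have $\xi\zeta\sim\varepsilon$ along \eqref{eq:CR}, so $A\to m+1$ by \eqref{eq:Leps}. Whenever $|A-m|\le m/2$, the lemma improves this to $|A-m|\le C$. By continuity, the bound holds for every $\Lambda>0$. In particular $L$ is comparable to $1/N$, and by \eqref{eq:H}
\begin{equation}\label{eq:Lzeta}
\Lambda=\frac{2\kappa\zeta^2}{1-\zeta^2}\left(1+O(1/N)\right).
\end{equation}
We may therefore use $\zeta\in(0,1)$ as the parameter along the branch.

\subsection{Estimates for large frequencies}

It remains to show that the interval $[-1,-1/2]$, which case (b) discards, has a negligible effect. This is needed for the derivative in $\zeta$ as well, uniformly up to $\zeta=1$.

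\begin{lemma}\label{lem:tail}
Along the branch, for $\zeta\in[1/2,1)$,
\[
\frac{dA}{d\zeta}=O(1)\,,\qquad\frac{dH}{d\zeta}=\alpha\zeta+O(N^{-1/2})\,.
\]
\end{lemma}

\begin{proof}
{\em Step 1: pointwise bounds.} Let $x\in(-1,0]$, so that $z\le\zeta$ and $1+x\le d\le1$. By $s\ge-q/2$ and by concavity,
\[
\frac{1+z}{1+\zeta}\,\sigma(\zeta)\le\sigma(z)\le\sigma(\zeta)+\frac q2(\zeta-z)\,.
\]
We have $\sigma=(1-\zeta z)/(\zeta\xi\omega)$, $(1+z)/(1+\zeta)=(1+x)/d$ and $q\xi/2\ge1$. So these inequalities give
\begin{equation}\label{eq:omega}
1-\frac CN\le\frac2{q\xi}\le\omega\le\frac1{1+x}\,.
\end{equation}
In particular $\Phi_x\ge-C/(1+x)$, and hence $e^\Phi\le(1+x)^{-C}$ on $(-1,0]$.

\smallskip
{\em Step 2: derivatives in $\zeta$.} Set $\tau:=\sigma/\sigma(\zeta)=1/(d\omega)$. By \eqref{eq:local} and \eqref{eq:omega}, both $\tau$ and $1/\tau$ are at most $C/(1+x)$ on $(-1,1]$. Equation \eqref{eq:S} reads
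\begin{equation}\label{eq:tau}
(1-x^2)\left(s_x+\frac{\zeta\xi\,G(s)}{d^2\tau}\right)-\frac{m(x+\zeta)}d(s-s_0)=\frac{m\zeta L}\xi\,\tau\,,\qquad s=\frac{d^2\tau_x}{\zeta\xi}\,.
\end{equation}
Its linearization in $\tau$ is $d^2(\zeta\xi)^{-1}\MM$, where
\begin{gather*}
\MM:=\frac{1-\zeta^2}{d^2}\,\LL=(1-x^2)\partial_x^2+\mathfrak b\,\partial_x-\mathfrak v\,,\\
\mathfrak b:=\frac{2\zeta(1-x^2)}d+(2-q-4s)cy-mz\,,\qquad\mathfrak v:=\frac{1-\zeta^2}{d^2}\left(\Lambda+cG(s)y^2\right).
\end{gather*}
By \eqref{eq:Lzeta}, $\mathfrak v\ge1/C$ everywhere. On $[-1/2,1]$ we have $|\mathfrak b|\le CN$ and $\mathfrak v\le CN^2$. On $(-1,0]$, \eqref{eq:tangent}, \eqref{eq:param} and \eqref{eq:omega} give
\[
\mathfrak b\ge-mx-8+\frac{\zeta(1-x^2)}d\left(2+(2-q)\xi\omega-m\right)\ge m|x|-C\,.
\]

Let $\eta:=\partial_\zeta\tau$ at fixed $x$, and $L_\zeta:=dL/d\zeta$. Differentiate \eqref{eq:tau} in $\zeta$. At fixed $\tau$, the derivative of $s$ is $(2x/d-1/\zeta)s$. Thus the terms not containing $\eta$ are polynomials in $L_\zeta$ (of degree one), $x$, $1/d$, $\tau^{\pm1}$, $s$ and $(1-x^2)s_x$, with coefficients at most $N^C$. Here $|s|\le1$, and $(1-x^2)s_x$ is bounded by means of \eqref{eq:tau}. Hence, for an absolute constant $k$,
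\[
|\MM\eta|\le N^C(1+|L_\zeta|)(1+x)^{-k}\qquad\text{on }(-1,1]\,.
\]
On the other hand,
\[
\MM(1+x)^{-k}\le k(1+x)^{-k-1}\left((k+1)(1-x)-\mathfrak b\right).
\]
For $N$ large, the right side is at most $-(1+x)^{-k}$ if $x\le-1/2$, and at most $CN$ otherwise. So $\Psi:=(1+x)^{-k}+C_1N$ satisfies $\MM\Psi\le-(1+x)^{-k}$ for a suitable constant $C_1$. For each $\zeta$ the function $\eta$ is bounded, while $\Psi\to\infty$ at $-1$. The maximum principle therefore gives
\begin{equation}\label{eq:eta}
|\eta|\le N^C(1+|L_\zeta|)(1+x)^{-k}\,.
\end{equation}

On $[-1/2,0]$ the equation yields $|\eta_{xx}|\le N^C(|\eta_x|+1+|L_\zeta|)$. Interpolating with \eqref{eq:eta} on intervals of length $N^{-C}$, we get $|\eta_x(-1/2)|\le N^C(1+|L_\zeta|)$. Since $\phi=\xi(s_0-s)/(\zeta L\tau)$, it follows that
\[
\left|\frac{d\delta_-}{d\zeta}\right|\le N^C(1+|L_\zeta|)\,.
\]
Conversely, $L=G_0\xi^2/A$, so Lemma \ref{lem:local} and Cauchy's estimates give
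\[
|L_\zeta|\le C\left|\frac{dA}{d\zeta}\right|\le C+Ce^{-N/C}\left|\frac{d\delta_-}{d\zeta}\right|.
\]
For $N$ large these two inequalities imply that $|d\delta_-/d\zeta|\le N^C$, and that $L_\zeta$ and $dA/d\zeta$ are $O(1)$.

\smallskip
{\em Step 3: conclusion.} By \eqref{eq:omega} and \eqref{eq:eta}, the functions $\omega$, $e^\Phi$, $1/d$ and their derivatives in $\zeta$ are bounded by $N^C(1+x)^{-C}$ on $(-1,1]$. In \eqref{eq:H} they are integrated against $(1-x^2)^{N/2-1}$. So the contributions of $[-1,-1/2]$ to these integrals, and to their derivatives in $\zeta$, are $O(e^{-N/C})$. Consequently
\[
\frac{dH}{d\zeta}=\partial_\zeta\HH+\partial_{\delta_-}\HH\,\frac{d\delta_-}{d\zeta}+O(e^{-N/C})=\alpha\zeta+O(N^{-1/2})\,,
\]
by Lemma \ref{lem:local} and Cauchy's estimates.
\end{proof}

\subsection{Proof of Proposition \ref{prop:fine}}

Let first $\zeta\le1/2$. By \eqref{eq:Lzeta}, this range includes all $\Lambda\le1/2$. Here $H=\HH$. By Lemma \ref{lem:local} and \eqref{eq:H}, both $H$ and $\Lambda$ extend to holomorphic functions of $\zeta^2$ in the disc $|\zeta^2|<9/16$, where
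\[
H=\frac\alpha2\,\zeta^2+O(N^{-1/2})\,,\qquad\Lambda=\frac{2\kappa\zeta^2}{1-\zeta^2}+O(1/N)\,.
\]
Cauchy's estimates give
\[
\dot H=\frac\alpha{4\kappa}(1-\zeta^2)^2+O(N^{-1/2})
\]
in $C^1$ with respect to $\zeta^2\in[0,1/4]$. Since $\alpha\ge1$, $\dot H$ is strictly decreasing there.

For $\zeta\in[1/2,1)$, Lemma \ref{lem:tail} and \eqref{eq:H} give
\[
\frac{dH}{d\zeta}=\alpha\zeta\left(1+O(N^{-1/2})\right),\qquad\frac{d\Lambda}{d\zeta}=\frac{4\kappa\zeta}{(1-\zeta^2)^2}\left(1+O(1/N)\right).
\]
In both ranges, then, $\dot H=\frac\alpha{4\kappa}(1-\zeta^2)^2(1+O(N^{-1/2}))$. By \eqref{eq:Lzeta}, $1-\zeta^2=\frac{2\kappa}{\Lambda+2\kappa}(1+O(1/N))$, and \eqref{eq:fine} follows.\qed

\end{document}
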